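\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{The ionization problem beyond the ground state\\ in Hartree-Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bound the excess charge of every solution of the atomic Hartree-Fock equations with nonpositive orbital energies. If $n$ electrons lie above the lowest vacant level, then $N-Z\le C(1+n)^\beta$, with universal constants $C$ and $\beta<1/2$. Hence the ionization conjecture holds for all local minimizers and for all solutions of bounded Morse index, and $N\le Z+CZ^\beta$ holds in general. For spherical densities we obtain the exponent $3/7$, and we construct mixed stationary states which show that this exponent is optimal.
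\end{abstract}

\tableofcontents

\section{Introduction and main results}

A neutral atom accepts very few additional electrons, however heavy it is. The mathematical form of this observation is the \emph{ionization conjecture}: a nucleus of charge $Z$ binds at most $Z+C$ electrons. Solovej proved it for ground states, first in the reduced Hartree-Fock model \cite{S1} and then in full Hartree-Fock (HF) theory \cite{S2}, where he also bounded the ionization energy. His multiscale comparison with Thomas-Fermi theory has been carried over to several other models, see \cite{FNV,Nam}. A proof for ground states of the Schr\"odinger model was given recently in \cite{OAI}.

These results concern global minimizers of the energy. The HF equations have many other solutions \cite{Lions}. Some describe excited atoms, and even a solution that fills the lowest levels of its own mean field need not be a global minimizer. For general solutions the best published bound that we know is Lieb's $N<2Z+1$ \cite{Lieb}, whose proof needs only the equations and the sign of the orbital energies. Lenzmann and Lewin \cite{LL} proved time-averaged bounds, also linear in $Z$, for the HF dynamics. For the Schr\"odinger model, the question whether the conjecture survives without minimality is posed in \cite{Nam}.

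We shall remove the minimality assumption from Solovej's theorem and measure how the excess charge grows with the degree of excitation. We use atomic units. For an operator $\gamma\ge0$ on $L^2(\R^3;\mathbb C^2)$ with density $\rho$, let
\[
\ph=Z|x|^{-1}-\rho*|x|^{-1},\qquad K(x,y)=\frac{\gamma(x,y)}{|x-y|},\qquad H=H_\gamma=-\tfrac12\Delta-\ph-K .
\]

\begin{definition}[Stationary states]
A \emph{stationary state} of the atom with nuclear charge $Z>0$ is a finite sum $\gamma=\sum_i\nu_i|u_i\rangle\langle u_i|$, where the $u_i\in H^1$ are orthonormal and
\[
0<\nu_i\le1,\qquad H_\gamma u_i=e_iu_i,\qquad e_i\le0 .
\]
We put $N=\Tr\gamma$ and $Q=N-Z$.
\end{definition}

If all $\nu_i=1$, these are the usual HF equations for a Slater determinant. Otherwise $\gamma$ is a mixed state, stationary under the time-dependent HF equation.

\begin{definition}[Inversion number]
Let $\mu$ be the smallest nonnegative number such that $\one(H<-\mu)\le\gamma$, that is, such that all levels below $-\mu$ are filled. The \emph{inversion number} of $\gamma$ is
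$n=\sum_{e_i>-\mu}\nu_i$.
\end{definition}

Thus $n\le N$ counts the electrons above the lowest vacancy. A ground state has $n=0$ \cite[Theorem 3.11]{S2}, so the next theorem contains \cite[Theorem 3.6]{S2}.

\begin{theorem}[Bound on the excess charge]\label{thm:main}
There are universal constants $C$ and $\beta<1/2$ such that every stationary state satisfies
\[
N-Z\le C(1+n)^\beta .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
{\rm(a)} For $Z\ge1$, every stationary state has $N\le Z+CZ^\beta$.

{\rm(b)} A critical point of the HF energy among $N$-dimensional projections, with finite Morse index $k$, has $N\le Z+C(1+k)^\beta$. In particular $N\le Z+C$ for every local minimizer.
\end{corollary}

For spherical atoms we find the exact exponent.

\begin{theorem}[The optimal exponent for spherical atoms]\label{thm:sph}
{\rm(a)} If the density of a stationary state is radial, then $N-Z\le C(1+n)^{3/7}$. In particular $N\le Z+CZ^{3/7}$ for $Z\ge1$.

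{\rm(b)} For every sufficiently large $Z$ there is a rotation invariant stationary state with $N-Z\ge cZ^{3/7}$, where $c>0$ is universal.
\end{theorem}

The bound on the ionization energy needs no restriction on $n$.

\begin{theorem}[The potential and the highest level]\label{thm:ie}
There is a universal $C_0$ such that every stationary state has $\ph\ge-C_0$. If $N\ge Z$, then also $\max_ie_i\ge-C_0$.
\end{theorem}

Removing the highest orbital from a determinant raises the energy by $-\max_i e_i$. Hence this contains \cite[Theorem 3.8]{S2}.

\begin{remark}[What is not proved]
Theorem \ref{thm:sph}(b) shows that the dependence on $n$ cannot be dropped, and that the best exponent in Theorem \ref{thm:main} lies in $[3/7,1/2)$. We expect it to be $3/7$, but we prove this only for radial densities. Our $\beta$ comes from a compactness argument and is not explicit. The states in Theorem \ref{thm:sph}(b) are mixed, and we do not show that determinants attain the same power.
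\end{remark}

The following heuristic, which is not used in the proofs, explains the exponent. Let the atom have radius $R$, and let $\ph\approx-1$ at its edge, so that $Q\approx R$. Electrons come to rest at the edge and fall back. Conservation of their current gives $\rho\approx\ph^{-1/2}$, so $\ph\approx d^{4/3}$ at depth $d$. This is the space charge law of Child and Langmuir \cite{Ch,La}. At $d\approx R$ we have $\ph\approx Z/R$, and hence $Z\approx Q^{7/3}$.

Our proofs make no comparison with Thomas-Fermi theory, but they borrow several ideas. Comparing a power of the density with the potential by the maximum principle goes back to Benguria and Lieb \cite{BL} in Thomas-Fermi-von Weizs\"acker theory. The multiplier $|x|$ in Section \ref{sec:ext} is from \cite{Lieb}. Potential theory was used for asymptotic neutrality in \cite{LSST}, and virial identities were used for ionization bounds in \cite{LL}. At the edge of the atom we use the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. Its equality case, a potential that grows linearly from a flat edge, violates the balance of forces. This is the reason why $\beta<1/2$.

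Sections \ref{sec:pre} and \ref{sec:hf} collect tools and local identities. In Sections \ref{sec:low} and \ref{sec:up} we bound $\ph$ from below and from above. In Sections \ref{sec:ext} and \ref{sec:me} we bound $Q$ by a power of the screened nuclear charge, and in Section \ref{sec:core} we bound that charge by $n$. Sections \ref{sec:sph} and \ref{sec:con} treat spherical atoms. The main results are deduced in Section \ref{sec:end}.

\section{Notation and prerequisites}\label{sec:pre}

We write $a\lesssim b$ if $a\le Cb$ with a universal constant. The positive constants $C,c$ may change from line to line. Balls are denoted $B(x,r)$, with $B(r)=B(0,r)$. The mean of $w$ over $\partial B(x,s)$ is $\bar w_s(x)$.

If $w$ is subharmonic, with Riesz measure $\sigma_w=\Delta w/4\pi$, Newton's theorem gives
\begin{equation}\label{newton}
\bar w_s(x)-w(x)=\int\big(|x-y|^{-1}-s^{-1}\big)_+\,d\sigma_w(y).
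\end{equation}
The potential $\ph$ is subharmonic away from $0$, with $\sigma_\ph=\rho$. Put
\begin{equation}\label{Y}
Y(r)=r\bar\ph_r(0)=-Q+\int(1-r/|y|)_+\rho(y)\,dy,\qquad q(r)=\int_{|y|>r}\rho .
\end{equation}
Then $Y$ is convex and nonincreasing, $Y(0)=Z$, and
\begin{equation}\label{qY}
Y(r)+Q\le q(r)\le2\big(Y(r/2)+Q\big).
\end{equation}
We shall use the following known results.

\medskip\noindent\emph{Lieb-Thirring inequality} \cite{LT}. If $0\le\gamma\le1$, then $\int\rho_\gamma^{5/3}\lesssim\Tr[-\Delta\gamma]$.

\medskip\noindent\emph{Weak Harnack inequality} \cite[Theorem 8.18]{GT}. If $h\ge0$ is superharmonic in $B(x,4r)$ and $1\le p<3$, then $r^{-3}\int_{B(x,r)}h^p\le C_p(\inf_{B(x,r)}h)^p$.

\medskip\noindent\emph{Local maximum principle} \cite[Theorem 4.1]{HL}. If $0\le\psi\in H^1(B(1))$ and $-\Delta\psi\le V\psi$, then $\sup_{B(1/4)}\psi\le C\|\psi\|_{L^2(B(1/2))}$, where $C$ depends only on a bound for $\|V\|_{L^2(B(1))}$.

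\medskip\noindent\emph{Compactness} \cite[Section 3.2]{Ho}. Suppose subharmonic functions $w_k$ are locally uniformly bounded above and converge in measure to a continuous function $w$. Then $w_k\to w$ in $L^1_{\rm loc}$ and $(w_k-w)_+\to0$ locally uniformly.

\medskip\noindent\emph{Two-phase monotonicity.} Let $f,g\ge0$ be continuous and subharmonic in $B(2)$, with $fg=0$ and $f(0)=g(0)=0$. Put
\[
I_f(r)=\int_{B(r)}|\nabla f|^2|y|^{-1}dy,\qquad \cJ(r)=r^{-4}I_f(r)I_g(r).
\]
Then $\cJ$ is nondecreasing, and $I_f(r)\lesssim r^{-3}\int_{B(2r)}f^2$ \cite{ACF}. By the stability theorem of Allen, Kriventsov and Neumayer \cite{AKN}, if $0<\theta\le1/2$ and $\cJ(\theta)>0$, there are $b_1,b_2\ge0$ and a unit vector $e$ with
\begin{equation}\label{akn}
\int_{B(1)\setminus B(\theta)}\big(f-b_1(e\cdot y)_+\big)^2+\big(g-b_2(e\cdot y)_-\big)^2
\lesssim\log\frac{\cJ(1)}{\cJ(\theta)}\,\Big(\|f\|^2_{H^1(B(1))}+\|g\|^2_{H^1(B(1))}\Big).
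\end{equation}
Testing $\Delta f$ with a cutoff and using the Cauchy-Schwarz inequality, we also have
\begin{equation}\label{riesz}
\sigma_f(B(r))\lesssim r\,I_f(2r)^{1/2}.
\end{equation}

\begin{lemma}\label{lm:green}
Let $h\ge0$ be superharmonic in $B(x,R)$, and let $G$ be the Green function of this ball with pole $x$. Then $\int Gh^{7/4}\lesssim R^2h(x)^{7/4}$.
\end{lemma}

\begin{proof}
We may take $x=0$, $R=1$ and $h(0)=1$. On $B(1/4)$ we use $G\in L^{5/2}$ and the weak Harnack inequality with $p=35/12$. Cover the shell $\delta/2<1-|y|\le\delta$ by balls of radius $\delta/10$ with bounded overlap. The spherical means of $h$ are at most $1$, so the averages $h_j$ of $h$ over these balls satisfy $\sum h_j\lesssim\delta^{-2}$. By the weak Harnack inequality the shell contributes at most $C\delta\cdot\delta^3\sum h_j^{7/4}\lesssim\delta^{1/2}$. Now sum over dyadic $\delta$.
\end{proof}

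\section{Local identities for stationary states}\label{sec:hf}

The orbitals belong to $H^2$. They are continuous, tend to zero at infinity, and are smooth away from $0$. The operator $K$ is nonnegative and Hilbert-Schmidt, and $K\le\rho*|x|^{-1}$. Let $|\gamma(x,y)|$ be the Hilbert-Schmidt norm in spin space, and put
\[
\tau=\tfrac12\sum\nu_i|\nabla u_i|^2,\qquad X(x)=\int\frac{|\gamma(x,y)|^2}{|x-y|}\,dy,\qquad v=X/\rho ,
\]
with $v=0$ where $\rho=0$. We have
\begin{equation}\label{kernel}
\rho_2(x,y):=\rho(x)\rho(y)-|\gamma(x,y)|^2\ge0,\qquad\int|\gamma(x,y)|^2dy\le\|\gamma\|\rho(x)\le\rho(x).
\end{equation}
Split the Coulomb kernel at distance $s$ and put $\Pi_s(x)=\int\rho_2(x,y)(|x-y|^{-1}-s^{-1})_+dy\ge0$. Then
\begin{equation}\label{hole}
X(x)+\Pi_s(x)\le\rho(x)\Big(\frac1s+\int\big(|x-y|^{-1}-s^{-1}\big)_+\rho(y)\,dy\Big).
\end{equation}
For $s<|x|$ the last integral equals $\bar\ph_s(x)-\ph(x)$.

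The HF equations give the \emph{energy identity}
\begin{equation}\label{energy}
\tfrac14\Delta\rho=\tau-\ph\rho-X-\sum\nu_ie_i|u_i|^2 .
\end{equation}
Let $e_*=-\max e_i\ge0$. Since $|\nabla\rho|^2\le8\rho\tau$, applying \eqref{energy} to $\sqrt{\rho+\delta}$ and letting $\delta\to0$ gives, weakly on $\R^3$,
\begin{equation}\label{sqrt}
\Delta\sqrt\rho\ge2(e_*-\ph-v)\sqrt\rho .
\end{equation}
Let $A$ be a smooth vector field with bounded derivatives. Pairing the equation for $u_i$ with $(A\cdot\nabla+\frac12\dv A)u_i$ gives the \emph{virial identity}
\begin{gather}\label{virial}
\sum\nu_i\operatorname{Re}\int\partial_jA_k\,\partial_j\bar u_i\,\partial_ku_i-\frac14\int\rho\,\Delta\dv A+\int\rho\,A\cdot\nabla\ph=S_A,\\
S_A=\frac12\iint|\gamma(x,y)|^2\,\frac{(A(x)-A(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy,\notag
\end{gather}
where $j,k$ are summed. We use it for compactly supported $A$. When $\rho$ is radial we also use radial fields of at most linear growth, which are admissible by a cutoff and dominated convergence.

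Fix a smooth radial probability density $\kappa$ supported in $B(1)$. Let $\kappa_s=s^{-3}\kappa(\cdot/s)$ and $\ph_s=\ph*\kappa_s$. Fix also a nonzero smooth radial $\chi\ge0$ supported in $B(1/4)$.

\begin{lemma}[Balance of forces]\label{lm:force}
Let $r\le|x_0|/2$ and $s\le r/8$, and let $e$ be a unit vector. Then
\[
\Big|\int\chi\Big(\frac{x-x_0}r\Big)\rho\;e\cdot\nabla\ph_s\,dx\Big|\lesssim\frac1r\int_{B(x_0,r/2)}\rho\,\Big([\bar\ph_{2s}]_++\frac1s+\frac1{r^2}\Big).
\]
\end{lemma}

\begin{proof}
Take $A=\chi((\cdot-x_0)/r)e$. Write $|x|^{-1}=k+k'$ with $k=\kappa_s*|x|^{-1}$. Then $|x||\nabla k|\lesssim1/s$ and $|\nabla k'|\le|x|^{-2}\one(|x|\le s)$. Moreover
\[
\int\rho A\cdot\nabla\ph-S_A=\int\rho A\cdot\nabla\ph_s+\frac12\iint(A(x)-A(y))\cdot\big[|\gamma(x,y)|^2\nabla k(x-y)-\rho_2(x,y)\nabla k'(x-y)\big].
\]
By \eqref{kernel} and \eqref{virial},
\[
\Big|\int\rho A\cdot\nabla\ph_s\Big|\lesssim\frac1r\int_{B(x_0,r/4)}\Big(\tau+\Pi_{2s}+\frac\rho s+\frac\rho{r^2}\Big).
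\]
By \eqref{hole} and \eqref{energy}, $\tau+\Pi_{2s}\le\frac14\Delta\rho+\rho(\bar\ph_{2s}+1/(2s))$. We integrate this against a cutoff that equals one on $B(x_0,r/4)$ and is supported in $B(x_0,r/2)$.
\end{proof}

\section{The lower bound on the potential}\label{sec:low}

The Pauli principle enters through the following lemma.

\begin{lemma}[Comparison of density and potential]\label{lm:low}
If $M=\sup(\rho^{4/7}-\ph)>0$, then $M+e_*\lesssim1$.
\end{lemma}

\begin{proof}
The supremum is attained at some $x_0\ne0$. The function $U=\ph+M$ satisfies
\[
U\ge0,\qquad\rho\le U^{7/4},\qquad\Delta U\le4\pi\rho\quad\text{on }\R^3 .
\]
By the strong maximum principle $U>0$. Put $U_0=U(x_0)=\rho(x_0)^{4/7}$ and $b=\max\{U_0,1\}$.

Let $h_R$ be the sum of $U$ and the Green potential of $4\pi\rho$ in $B(x_0,R)$. It is superharmonic and dominates $U$. The function $m(R)=h_R(x_0)$ is continuous, with $m(0+)=U_0$. Lemma \ref{lm:green} gives $m(R)\le U_0+CR^2m(R)^{7/4}$. By continuity, $m(R)\le2b$ for $R\le cb^{-3/8}$. We take $s=c'b^{-1/2}$ with $c'$ small. The weak Harnack inequality then gives
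\begin{equation}\label{Lp}
s^{-3}\int_{B(x_0,2s)}U^p\lesssim b^p,\qquad1\le p\le35/12 .
\end{equation}
By \eqref{hole} and H\"older's inequality with $\rho\in L^{5/3}$,
\[
v\lesssim s^{-1}+s^2b^{7/4}\lesssim b\quad\text{on }B(x_0,s).
\]
Thus $\ph+v\le U+Cb$ on this ball.

Let $0\le\eta\le1$ be a cutoff supported in $B(x_0,s)$ and equal to one on $B(x_0,s/2)$. Multiplying \eqref{energy} by $\eta^2$ and using the Lieb-Thirring inequality, we find
\[
\int(\eta^2\rho)^{5/3}\lesssim\Tr[-\Delta\,\eta\gamma\eta]\le\int\big(2\eta^2(\ph+v)+|\nabla\eta|^2\big)\rho\lesssim s^3b^{11/4}.
\]
By \eqref{sqrt} and \eqref{Lp}, the local maximum principle applies to $\sqrt\rho$ at scale $s$ with a universal constant. Hence $U_0^{35/12}=\rho(x_0)^{5/3}\lesssim b^{11/4}$. Since $35/12>11/4$, we get $b\lesssim1$, and so $v(x_0)\lesssim1$.

Finally, $\Delta\rho^{4/7}\le\Delta\ph=4\pi U_0^{7/4}$ at the maximum point $x_0$. On the other hand, \eqref{sqrt} gives
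\[
\Delta\rho^{4/7}(x_0)\ge\tfrac{16}7U_0\big(e_*+M-U_0-v(x_0)\big).
\]
Therefore $e_*+M\le U_0+v(x_0)+CU_0^{3/4}\lesssim1$.
\end{proof}

If $M\le0$, then $\ph\ge0$. In all cases there is thus a universal $C_0$ such that
\begin{equation}\label{low}
\ph+C_0\ge1 .
\end{equation}

\section{The upper bound on the potential}\label{sec:up}

Filled levels screen the nucleus. We obtain a crude form of the Sommerfeld bound that underlies \cite{S2}.

\begin{lemma}[Screening]\label{lm:up}
We have $\ph(x)\lesssim1+\mu+|x|^{-4}$.
\end{lemma}

\begin{proof}
Put $U=\ph+C_0$. Fix $x\neq0$, and let $s=|x|/8$ and $V=\sup_{B(x,4s)}U$. By \eqref{newton} and \eqref{low},
\[
m:=\int_{B(x,2s)}\rho\lesssim sV .
\]
Let $\eta$ be an $L^2$-normalized smooth bump at scale $s$, radial about $x$ and supported in $B(x,s)$. Let $f_p=\eta e^{ip\cdot y}$, with a fixed spin. We denote by $\mathbb E$ the average over $|p|\le k$, where $k\ge\max\{1,1/s\}$. For any operator $T$ we have $\mathbb E\|Tf_p\|^2\lesssim k^{-3}\|T\eta\|_{\rm HS}^2$. With $\delta=m(ks)^{-3}$ it follows that
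\begin{equation}\label{occ}
\mathbb E\|\gamma f_p\|^2\lesssim\delta,\qquad\mathbb E\|Kf_p\|^2\lesssim k^2\delta .
\end{equation}
For the second bound, split the kernel $K(y,y')$ at $|y-y'|=1/k$. The far part is handled by the Hilbert-Schmidt bound. The near part sends $f_p$ to a function supported in $B(x,2s)$. By the Cauchy-Schwarz inequality and \eqref{kernel}, the square of this function is at most $C\rho(y)k^{-1}s^{-3}$.

Let $P=\one(H<-\mu)$. Then $P\gamma=P$ and $H+\mu\ge(H+\mu)P$. Therefore
\[
\langle f_p,(H+\mu)f_p\rangle\ge-\|(H+\mu)f_p\|\,\|\gamma f_p\| .
\]
The left side is at most $Ck^2+\mu-\ph(x)$, because $K\ge0$ and $\ph$ is subharmonic. If $\delta\lesssim1$, averaging and using \eqref{occ} gives
\[
U(x)\lesssim1+\mu+k^2+(k^2+V+\mu)\sqrt\delta .
\]
Suppose that $V\ge D(1+\mu+s^{-4})$, and choose $k^2=\theta V$. Then $\delta\lesssim\theta^{-3/2}D^{-1/2}$. Taking $\theta$ small and then $D$ large, we get $U(x)\le V/32$. So in every case
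\[
U(x)\le V/32+C(1+\mu+|x|^{-4}).
\]
The number $S=\sup_xU(x)/(1+\mu+|x|^{-4})$ is finite, and $V\le16S(1+\mu+|x|^{-4})$. Hence $S\le S/2+C$.
\end{proof}

\section{The exterior estimate}\label{sec:ext}

We now bound $Q$ by an integral over the edge of the atom. Let $0<\eps\le\eps_0$, with $\eps_0$ small and universal. Put $a=2/\eps$ and suppose that $Q>a$. Define
\[
\Psi=\ph+a|x|^{-1},\qquad f=\Psi_+,\qquad E=\{\Psi\ge0\}\cup\{0\}.
\]
By Fatou's lemma $\limsup_{|x|\to\infty}|x|\Psi\le a-Q<0$, so $E$ is compact. By \eqref{low}, $E\supset B(a/C_0)$.

Let $\Omega$ be the unbounded component of the complement of $\bigcup_{y\in E}\overline{B(y,8\eps|y|)}$. This domain satisfies an exterior ball condition, and
\begin{equation}\label{dist}
\dist(x,E)\ge7\eps|x|\ \text{ on }\overline\Omega,\qquad\dist(x,E)\le9\eps|x|\ \text{ on }\partial\Omega,\qquad\eps|x|\gtrsim1\ \text{ on }\overline\Omega .
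\end{equation}
Let $\sigma$ be the equilibrium measure of $\R^3\setminus\Omega$, and put $g=1-\sigma*|x|^{-1}$. Then $g$ is continuous and subharmonic, $0\le g\le1$, and $g=0$ outside $\Omega$. In particular $fg=0$, and $d\omega=|x|^{-1}d\sigma$ is a probability measure.

\begin{lemma}[Reduction to the edge]\label{lm:edge}
For $x\in\partial\Omega$ let $h(x)=\sup_{B(x,30\eps|x|)}f$. There is a harmonic function $\cH\ge0$ in $\Omega$ such that $-\Psi\le\cH$ and
\[
Q-a\le Q':=\lim_{|x|\to\infty}|x|\cH(x)\lesssim\int h\,d\sigma .
\]
\end{lemma}

\begin{proof}
Suppose that $\dist(x,E)>\eps|x|$. Then \eqref{hole} with $s=\eps|x|$ gives
\[
\ph(x)+v(x)\le\bar\ph_s(x)+1/s\le-a/(2|x|).
\]
At such points \eqref{energy} gives $\Delta\rho\ge4\tau+2a\rho/|x|$. Since $4|x|\tau+2\rho/|x|\ge2|\nabla\rho|$, we obtain $\Delta(|x|\rho)\ge2a\rho$. Consequently
\[
\Theta=\frac{2\pi}a|x|\rho-\Psi
\]
is subharmonic in $\Omega$. It tends to zero at infinity, because $\rho$ is subharmonic there and integrable.

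Let $\cH$ be the harmonic function in $\Omega$ which has boundary values $\Theta_+$ and vanishes at infinity. Then $-\Psi\le\Theta\le\cH$, and $Q'=\int\Theta_+d\sigma$. It remains to show that $\Theta\lesssim h$ on $\partial\Omega$.

Let $x\in\partial\Omega$ and $s=\eps|x|$. Choose $y\in E$ with $|x-y|\le9s$. Since $\Psi(y)\ge0$, formula \eqref{newton} on $B(y,20s)$ and the mean value inequality give
\[
\int_{B(y,12s)}\rho\lesssim sh(x),\qquad\int_{B(y,12s)}\Psi_-\lesssim s^3h(x).
\]
By \eqref{dist}, $\rho$ is subharmonic in $B(x,3s)$. Hence $\rho\lesssim h(x)/s^2$ on $B(x,s)$. Averaging \eqref{newton} about $x$ over radii up to $s$, we get $-\Psi(x)\lesssim h(x)$. Finally $|x|\rho(x)/a\lesssim h(x)/s\lesssim h(x)$, since $s\gtrsim1$.
\end{proof}

\section{Main estimate}\label{sec:me}

\begin{theorem}[Main estimate]\label{thm:me}
There is a universal $\beta<1/2$ with the following property. If $Z_*\ge1$ and $\ph\le Z_*/|x|$ for $|x|\ge1$, then $Q\lesssim Z_*^\beta$.
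\end{theorem}

We keep the notation of Section \ref{sec:ext}, and assume that $Q>a$ and $Z_*\ge\eps^{-2}$. Then $f\lesssim Z_*/|x|$ for $|x|\ge1$. For $x\in\partial\Omega$ and $r\le|x|/4$, let $I_f$ and $I_g$ be centred at $x$, and put
\[
\cJ_x(r)=|x|^6Z_*^{-2}\,r^{-4}I_f(r)I_g(r).
\]
This quantity is nondecreasing in $r$, and $\cJ_x(|x|/4)\lesssim1$.

\begin{lemma}[Summation over the edge]\label{lm:sum}
With $\cJ_*=\sup_{x\in\partial\Omega}\cJ_x(200\eps|x|)$ we have
\[
Q'\lesssim\eps Z_*\cJ_*^{1/4}\lesssim\eps Z_* .
\]
\end{lemma}

\begin{proof}
Let $x\in\partial\Omega$ and $s=\eps|x|$. The function $f$ vanishes in $B(x,7s)$. By \eqref{newton},
\[
h(x)\lesssim\bar f_{60s}(x)\lesssim\sigma_f(B(x,60s))/s .
\]
Cover $\partial\Omega$ by balls $B(x_j,\eps|x_j|)$ with $x_j\in\partial\Omega$, in such a way that the balls $B_j=B(x_j,100\eps|x_j|)$ have bounded overlap. Lemma \ref{lm:edge} gives
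\[
Q'\lesssim\eps^{-1}\sum_j\sigma_f(B_j)\,\omega(B_j).
\]
Applying \eqref{riesz} to $f$ and $g$, we get $\sigma_f(B_j)\omega(B_j)\lesssim\eps^4Z_*\cJ_*^{1/2}$. Moreover $\sum\omega(B_j)\lesssim1$. Since $f$ has compact support,
\[
\sum\sigma_f(B_j)\lesssim\int(1-1/|y|)_+d\sigma_f=\bar f_1(0)\lesssim Z_* .
\]
By the Cauchy-Schwarz inequality,
\[
Q'\lesssim\eps^{-1}\big(\eps^4Z_*\cJ_*^{1/2}\big)^{1/2}\sum_j\big(\sigma_f(B_j)\omega(B_j)\big)^{1/2}\lesssim\eps Z_*\cJ_*^{1/4}.\qedhere
\]
\end{proof}

To get an exponent below $1/2$, we show that $\cJ_x$ cannot stay nearly constant.

\begin{lemma}[Iterative step]\label{lm:iter}
There is a universal $\theta\in(0,1/2)$ with the following property. If $\eps\le\theta$, $x\in\partial\Omega$, $\eps^{1/10}|x|\le r\le|x|/4$ and $\cJ_x(r)\ge\eps^{1/10}$, then
\[
\cJ_x(\theta r)\le(1-\theta)\cJ_x(r).
\]
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\theta\to0$. We omit the index. Let $b=I_f(r)^{1/2}$ and $b'=I_g(r)^{1/2}$. Then $b'\lesssim1$ and $bb'\ge\eps^{1/4}Z_*/|x|$. Using $Z_*\ge\eps^{-2}$, $|x|\ge1$ and Lemma \ref{lm:sum}, we find that
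\begin{equation}\label{small}
\frac1{rb},\qquad\frac1{r^2b},\qquad\frac a{|x|b},\qquad\frac{Q'}{rbb'}\qquad\text{all tend to }0 .
\end{equation}
For $|y|<2$ put $F(y)=\Psi(x+ry)/b$ and $G(y)=g(x+ry)/b'$.

\emph{Step 1: The limits of $F_+$ and $G$.} We have $I_{F_+}(1)=I_G(1)=1$. By monotonicity, $I_{F_+}(1/2)I_G(1/2)\ge1/32$. Each factor is at most one, so both are bounded below. Hence so are the $L^2(B(1))$ norms of $F_+$ and $G$.

These norms are also bounded above. Indeed, suppose that the mean of one of the functions tends to infinity. By Poincar\'e's inequality the measure of its zero set tends to zero. The other function is supported in this zero set, so it tends to zero in $L^2$ by the Sobolev-Poincar\'e inequality. This was just excluded.

Thus both functions are bounded in $H^1(B(1))$. By \eqref{akn}, along a subsequence,
\[
F_+\to b_1(e\cdot y)_+,\qquad G\to b_2(e\cdot y)_-\qquad\text{in }L^2(B(1)),
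\]
where $b_1,b_2>0$ and $e$ is a unit vector.

\emph{Step 2: The negative part of $F$ disappears.} Fix $\delta>0$. Let $S\subset\Omega$ be the compact set of points of $\overline{B(x,r)}$ at which $\Psi\le-\delta b$ and $g\ge\delta b'$. Suppose $|S|>0$. Let $w$ be the Green potential of $\one_S$ in $\Omega$, normalized so that $-\Delta w=4\pi\one_S$. Then $w\lesssim|S|^{2/3}$, and $|y|w(y)\to\int_Sg$ as $|y|\to\infty$. Since $\cH\ge\delta b$ on $S$, the maximum principle gives $\cH\gtrsim\delta b|S|^{-2/3}w$ in $\Omega$. Hence
\[
Q'\gtrsim\delta^2bb'|S|^{1/3}.
\]
By \eqref{small}, $|S|/r^3\to0$. Together with Step 1 this shows that $F\to b_1(e\cdot y)_+$ in measure on $B(1)$. The function $F$ is subharmonic and locally bounded above, so the compactness statement of Section \ref{sec:pre} applies. In particular $\Delta F$ converges weakly to $b_1$ times the surface measure of the plane $e\cdot y=0$.

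\emph{Step 3: The forces do not balance.} Fix $0<\vartheta<1/8$. Apply Lemma \ref{lm:force} in $B(x,r)$ with $s=\vartheta r$, and multiply by $4\pi/b^2$. Here $4\pi\rho(x+ry)=br^{-2}\Delta F(y)$. By \eqref{small}, the difference between $\Psi$ and $\ph$ and the terms $1/s$, $1/r^2$ disappear in the limit.

On the plane, the normal derivative of $\kappa_\vartheta*b_1(e\cdot y)_+$ equals $b_1/2$. The spherical means at radius $2\vartheta$ are at most $b_1(e\cdot y)_++2\vartheta b_1+o(1)$. We conclude that
\[
\frac{b_1^2}2\int_{e\cdot y=0}\chi\lesssim b_1^2\,\vartheta .
\]
This is false for small $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:me}]
Apply Lemma \ref{lm:iter} to the radii $\theta^j|x|/4$ that exceed $\eps^{1/10}|x|$, and use monotonicity for the smaller radii. This gives $\cJ_*\lesssim\eps^{4\alpha}$ for a universal $\alpha>0$. By Lemmas \ref{lm:edge} and \ref{lm:sum},
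\[
Q\le2/\eps+CZ_*\eps^{1+\alpha}.
\]
This also holds when $Q\le a$. We may enlarge $Z_*$ so that it exceeds any fixed constant. The choice $\eps=Z_*^{-1/(2+\alpha)}$ is then admissible, and it gives the theorem with $\beta=1/(2+\alpha)$.
\end{proof}

\section{Separating the core from the inverted electrons}\label{sec:core}

\begin{lemma}[The screened charge]\label{lm:core}
If $N\ge Z$, then $\ph(x)\lesssim(1+n)/|x|$ for $|x|\ge1$.
\end{lemma}

\begin{proof}
Lemma \ref{lm:up} and the maximum principle give
\begin{equation}\label{mu}
\ph(x)\lesssim(1+\mu)^{3/4}/|x|\qquad\text{for }|x|\ge(1+\mu)^{-1/4}.
\end{equation}
We may therefore assume that $\mu\ge10^8$. By Theorem \ref{thm:me} and \eqref{qY}, $q(1/16)\lesssim\mu^{3/4}$.

Let $\gamma_c$ be the part of $\gamma$ with $e_i\le-\mu$, and let $\rho_c$ be its density. Then $\int(\rho-\rho_c)=n$. Let $1/16\le r\le1/4$. Let $\eta$ be a cutoff that vanishes on $B(r)$ and equals one outside $B(2r)$. Testing the equations for the core orbitals with $\eta^2u_i$, we get
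\[
\mu\int\eta^2\rho_c\le\int\big(\eta^2\ph+\tfrac12|\nabla\eta|^2\big)\rho_c+\iint\eta(x)^2\frac{|\gamma(x,y)||\gamma_c(x,y)|}{|x-y|}\,dx\,dy .
\]
The product $|\gamma||\gamma_c|$ is at most $\rho(x)\rho(y)$, and its integral over $y$ is at most $\rho(x)$. As in \eqref{hole}, the last term is therefore at most $\int\eta^2\rho\,(1/s+\bar\ph_s-\ph)$, where we take $s=1/32$. By \eqref{low} and \eqref{mu}, the whole right side is at most $C\mu^{3/4}q(r)$. Thus
\[
q(2r)\le n+C\mu^{-1/4}q(r).
\]
Three iterations give $q(1/2)\lesssim1+n$.

Since $Q\ge0$, \eqref{qY} gives $Y(r)\lesssim1+n$ for $r\ge1/2$. The function $\ph+C_0$ is positive and subharmonic. Its values on $|x|=1$ are therefore bounded by a constant times its integral over $1/2<|x|<3/2$. So $\ph\lesssim1+n$ on $|x|=1$, and the maximum principle finishes the proof.
\end{proof}

\section{Spherical atoms}\label{sec:sph}

Suppose that $\rho$ is radial, so that $\ph=Y(r)/r$. Put $w_i=ru_i$ and define the following densities per unit radius:
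\begin{gather*}
\varrho=\sum\nu_i\int_{S^2}|w_i|^2=rY'',\qquad\cE=\sum\nu_ie_i\int_{S^2}|w_i|^2,\qquad\cX=r^2\int_{S^2}X,\\
T=\frac12\sum\nu_i\int_{S^2}|\partial_rw_i|^2,\qquad T_\perp=\frac1{2r^2}\sum\nu_i\int_{S^2}|\nabla_{S^2}w_i|^2 .
\end{gather*}
For $A=\xi(r)x/r$, the identities \eqref{energy} and \eqref{virial} become
\begin{gather}
\tfrac14\varrho''=T+T_\perp-\ph\varrho-\cX-\cE,\label{en1}\\
\int\Big(2\xi'T+\frac{2\xi}rT_\perp-\frac14\xi'''\varrho+\xi\ph'\varrho\Big)dr=S_A .\label{vir1}
\end{gather}

\begin{theorem}[Main estimate for radial densities]\label{thm:rad}
If $\rho$ is radial, Theorem \ref{thm:me} holds with $\beta=3/7$.
\end{theorem}

\begin{proof}
We may assume that $Q$ is large.

\emph{Step 1: The slope at the edge.} Apply Section \ref{sec:ext} with $a=Q/2$ and $\eps=4/Q$. The set $E$ is a ball of radius $R_1\gtrsim Q$, with $Y(R_1)=-Q/2$. Lemma \ref{lm:edge} gives
\[
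Q\lesssim Y(R_1(1-30\eps))-Y(R_1).
\]
By convexity, $-Y'(r)\gtrsim Q^2/R_1$ for $r\le R_1(1-30\eps)$. So $Y$ vanishes at some $R\in[R_1(1-C/Q),R_1]$. Put
\[
r=R(1-t/Q),\qquad Y(r)=Q\,\eta(t).
\]
Then $\eta$ is convex and nondecreasing, $\eta\ge-1$, and $\eta(0)=0$. There is a universal $t_0\ge1$ such that
\begin{equation}\label{slope}
\eta(t)\ge ct\qquad\text{for }t\ge t_0 .
\end{equation}

\emph{Step 2: An integral inequality.} Let $\xi$ be a smooth nondecreasing function of $r$, equal to zero for $r\le R/2$ and constant for $r\ge R$. Then $S_A\ge0$. In \eqref{vir1} we bound the kinetic terms by $2(\xi'+\xi/r)(T+T_\perp)$, and then use \eqref{en1} with $\cE\le0$. Since
\[
-\int\xi\ph'\varrho=\frac12\int\xi'Y'^2+\int\frac\xi rYY'',
\]
we obtain
\[
\int\xi'\Big(\frac{Y'^2}2-2YY''\Big)dr\le\int\Big[\frac\xi rY+2\Big(\xi'+\frac\xi r\Big)V+\frac r4\xi'''+\frac r2\Big(\frac\xi r\Big)''\Big]Y''dr .
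\]
Here $V(r)=\sup_{|x|=r}rv(x)$. By \eqref{hole} with $s=r/Q$, we have $V\le Q(2+\eta'(t_++1))$.

Regard $\xi$ as a function of $t$, and let $m=-d\xi/dt\ge0$. Using $R\gtrsim Q$, we get
\begin{equation}\label{CL}
\int m\Big(\frac{\eta'^2}2-2\eta\eta''\Big)dt\lesssim\int\Big[\Big(m+\frac\xi Q\Big)\big(1+\eta'(t_++1)\big)+\frac{\xi\eta_+}Q+|m'|+|m''|\Big]\eta''dt .
\end{equation}
The left side equals $\int(\frac52m\eta'^2-m''\eta^2)$. Take $m=t^{-5/3}\zeta(t)$, with $\zeta\ge0$ compactly supported in $t>0$, and put $W=t^{-5/3}\eta^2$. An integration by parts gives
\begin{equation}\label{hardy}
\int\Big(\frac52m\eta'^2-m''\eta^2\Big)=\frac52\int m\Big(\eta'-\frac{4\eta}{3t}\Big)^2+\int\zeta'W'\ge\int\zeta'W' .
\end{equation}
Convexity gives $\eta'\ge\eta/t$ for $t>0$. Hence $W'\ge\frac13t^{-8/3}\eta^2$.

\emph{Step 3: Growth with exponent $4/3$.} Let $t_2=\delta Q$, where $\delta$ and $\theta$ are small universal constants chosen below. We claim that $\eta(8t_2)\gtrsim t_2^{4/3}$.

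By \eqref{slope} there is a largest $t_1\in[t_0,8t_2]$ with $\eta(t_1)\ge\theta t_1^{4/3}$. If $t_1\ge t_2/2$, the claim holds. Otherwise $\eta(t_1)=\theta t_1^{4/3}$, so \eqref{slope} gives $t_1\ge(c/\theta)^3$. By convexity,
\[
\eta\lesssim\theta t^{4/3},\qquad1\lesssim\eta'\lesssim\theta t^{1/3}\qquad\text{on }[t_1,4t_2].
\]
Choose a smooth $\zeta$ that rises from $0$ to $1$ on $[t_1,2t_1]$, equals $1$ up to $t_2$, and falls to $0$ on $[t_2,2t_2]$. We may arrange that $|\zeta'|\lesssim t^{-1}$ and $|\zeta''|\lesssim t^{-2}$. Then $\xi\lesssim\max\{t,t_1\}^{-2/3}$, and $\xi=0$ for $t\ge2t_2$.

We estimate the right side of \eqref{CL} on $(-\infty,t_1]$ and on dyadic intervals, using $\int_{-\infty}^t\eta''=\eta'(t)$. It is at most $C\theta^2(t_1^{-1}+\delta)$. On the other hand,
\[
\int\zeta'W'\ge c\theta^2-Ct_2^{-8/3}\eta(4t_2)^2 .
\]
For small $\theta$ and $\delta$, the claim follows from \eqref{CL} and \eqref{hardy}.

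The value $t=8t_2$ corresponds to a radius $r\ge R/2\ge1$. Hence $Z_*\ge Y(r)\gtrsim Q^{7/3}$.
\end{proof}

\section{Stationary states with large excess charge}\label{sec:con}

We first allow occupation numbers up to a constant $\Lambda$, and remove it by scaling in Section \ref{sec:end}. The identities above remain valid. In \eqref{hole}, the first term $1/s$ becomes $\Lambda/s$.

\begin{theorem}\label{thm:con}
There are universal constants $M,\Lambda\ge1$ with the following property. Let $Z$ be large and $L=Z^{3/7}/M$. Then there is a rotation invariant $\gamma$ of finite rank with $0\le\gamma\le\Lambda$ and $\Tr\gamma=Z+L$. It commutes with $H_\gamma$, and its orbital energies lie in $[-4,-1/2]$.
\end{theorem}

In this section the constants in $\lesssim$ are independent of $M$ and $\Lambda$. The symbol $o(\cdot)$ refers to $Z\to\infty$ with $M$ and $\Lambda$ fixed.

Fix a continuous function $0\le F\le1$ that is supported in $[-4,-1/2]$ and equals one on $[-3,-1]$. Let $P_L$ be the projection onto angular momenta $\ell\le L$. Let $\mathcal C$ be the closed convex set of trace class operators $\gamma\ge0$ that commute with spatial rotations and satisfy $\Tr\gamma\le2Z$. For $\gamma\in\mathcal C$ put
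\begin{equation}\label{t}
B_\gamma=P_LF(H_\gamma),\qquad t_\gamma=\min\Big\{\Lambda,\ \frac{Z+L}{\Tr B_\gamma},\ \frac Z{8L\Tr[|x|^{-1}B_\gamma]}\Big\},
\end{equation}
with the convention $1/0=\infty$.

\begin{lemma}[A fixed point]\label{lm:fix}
There is $\gamma\in\mathcal C$ with $\gamma=t_\gamma B_\gamma$.
\end{lemma}

\begin{proof}
We have $H_\gamma\ge-\frac12\Delta-Z/|x|$. Hence, for fixed $Z$, the rank of $B_\gamma$ and the $H^1$ norms of its normalized eigenfunctions are bounded on $\mathcal C$.

These eigenfunctions are also uniformly tight. Let $H_\gamma u=eu$ with $e\le-1/2$ and $\|u\|=1$. Let $\eta$ be a cutoff to $|x|>r$ with $|\nabla\eta|\lesssim1/r$. Then
\[
\big|\operatorname{Re}\langle\eta^2u,Ku\rangle-\langle\eta u,K\eta u\rangle\big|\lesssim\|\gamma\|_{\rm HS}/r,
\]
because $(\eta(x)-\eta(y))^2/|x-y|\lesssim1/r$. Testing the equation with $\eta^2u$ and using $K\le\rho*|x|^{-1}$ gives $\|\eta u\|^2\lesssim Z/r+1/r^2$. So the map $\gamma\mapsto t_\gamma B_\gamma$, which sends $\mathcal C$ into itself, has relatively compact range in trace norm.

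By Hardy's inequality,
\[
|\langle u,(H_\gamma-H_{\gamma'})u\rangle|\lesssim\|\gamma-\gamma'\|_1\|u\|\|\nabla u\|.
\]
Thus $H_\gamma$ is continuous in the norm resolvent sense. In view of the bounds on rank and kinetic energy, $B_\gamma$ and $t_\gamma$ are continuous. Schauder's theorem applies.
\end{proof}

From now on $\gamma$ is this fixed point. Put
\[
p(r)=-Y'(r)=\int_r^\infty\frac{\varrho(s)}s\,ds,\qquad z(r)=-r^2\ph'(r)=q(r)-Q=Y+rp .
\]
By \eqref{t},
\begin{equation}\label{caps}
Q\le L,\qquad p(0)\le\frac Z{8L},\qquad Z\Big(1-\frac r{8L}\Big)\le Y(r)\le Z .
\end{equation}
We shall show that the minimum in \eqref{t} is not attained at the first or the third entry.

\begin{lemma}[Counting levels]\label{lm:count}
For large $Z$ we have $t_\gamma\lesssim M^{7/2}$.
\end{lemma}

\begin{proof}
On $[L,2L]$, the potential $\ph$ is comparable to $Z/L$ and $|\ph'|\lesssim Z/L^2$. Choose about $L/\lambda$ disjoint intervals in $[L,2L]$ of length $\lambda=D\sqrt{Z/L}=o(L)$. Let $\chi_j$ be normalized smooth bumps on them, and let $S'=\sqrt{2(\ph-2)}$. For spherical harmonics $Y_{\ell m}$ with $\ell\le L/2$ and a fixed spin, the functions $u=r^{-1}\chi_je^{iS}Y_{\ell m}$ are orthonormal. They satisfy
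\[
\|(-\tfrac12\Delta-\ph+2)u\|\le\tfrac18+C/D+o(1)\le\tfrac14
\]
for a suitable universal $D$. The projection $P$ onto their span has
\[
\Tr P\gtrsim L^3/\lambda\gtrsim M^{-7/2}Z,\qquad\rho_P\lesssim1/\lambda .
\]
Split the kernel of $K$ at distance $s=\lambda^{1/3}$, as in the proof of \eqref{occ}. This gives
\[
\|KP\|_{\rm HS}^2\lesssim\Lambda N(s/\lambda+s^{-2})=o(Z).
\]
Hence $\Tr[P\one(|H+2|>1)]\le\|(H+2)P\|^2_{\rm HS}\le\frac12\Tr P$. It follows that $\Tr B_\gamma\ge\frac12\Tr P$. Since $t_\gamma\Tr B_\gamma\le2Z$, the lemma follows.
\end{proof}

\begin{lemma}[The Child-Langmuir bound]\label{lm:CL}
If $p(0)=Z/(8L)$ and $Z$ is large, then $Z\lesssim L^{7/3}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Two differential inequalities.} Use \eqref{en1} to eliminate either $\xi'''\varrho$ or $T$ from \eqref{vir1}. This gives
\begin{align}
\int\Big[\xi'(T+\cE-T_\perp+\cX)+\frac{2\xi}rT_\perp+(\xi\ph)'\varrho\Big]dr&=S_A,\label{G1}\\
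\int\Big[2\xi'(\ph\varrho+\cE-T_\perp+\cX)+\frac{2\xi}rT_\perp+\frac14\xi'''\varrho+\xi\ph'\varrho\Big]dr&=S_A .\label{G2}
\end{align}
Fix $r\ge L$ and take $\xi(s)=(s-r)_+$, as a limit of smooth functions. The field $A$ is $1$-Lipschitz and vanishes on $B(r)$. Hence $S_A\le\int_r^\infty\cX$, and the exchange terms can be dropped. Also $\cE\ge-4\varrho$, and $T_\perp\le\varrho$ on $[L,\infty)$. Put $J(r)=\int_r^\infty z^2s^{-2}ds$. Since $z'=-\varrho$,
\[
\int_r^\infty\ph\varrho=\ph z-J,\qquad\int_r^\infty(s-r)\ph'\varrho\,ds=-\int_r^\infty\frac{z^2(2r-s)}{2s^3}\,ds\ge-\frac J2 .
\]
Thus, for $r\ge L$,
\begin{equation}\label{G}
\int_r^\infty T+\ph z\le\frac32J+5q,\qquad2\ph z\le\frac52J+10q+\frac14\varrho' .
\end{equation}

Define $R>L$ by $\ph(R)=20$. On $[L,R]$ we have $z\ge Y\ge20L$, and so $q\le2z$. We also have $J\le2\ph z$ there. To see this, note that $\ph\ge-L/s\ge-1$ for $s\ge L$. So the region where $z>0$ contributes at most $z(r)(\ph(r)+1)$ to $J(r)$. The region where $z<0$ contributes at most $Q_+^2/L\le L$.

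We use $\ph$ as the variable on $[L,R]$. Then $dJ/d\ph=z$ and $d\ph=z\,d(1/r)$. By \eqref{G}, $(\ph-10)z\le\frac32J$. Hence $J(\ph-10)^{-3/2}$ is nonincreasing in $\ph$. Since $J$ is comparable to $\ph z$,
\begin{equation}\label{crude}
\frac{z(r_1)}{\sqrt{\ph(r_1)}}\lesssim\frac{z(r)}{\sqrt{\ph(r)}}\qquad\text{for }L\le r_1\le r\le R .
\end{equation}

\emph{Step 2: Proof that $R\lesssim L$.} By \eqref{crude},
\[
\frac1{r_1}-\frac1R=\int_{20}^{\ph(r_1)}\frac{d\ph}z\lesssim\frac{Y(r_1)}{r_1z(r_1)} .
\]
So there is a universal $C_*$ such that $z\le C_*Y$ on $[L,R/2]$. Suppose that $R\ge2DL$, where $D\ge400$ is a constant to be chosen. Then $r^{C_*}Y$ is nondecreasing on $[L,DL]$. Hence $Y\ge c_DZ$ on $[0,DL]$.

We first locate a fixed fraction of the charge. Put $N(r)=\int_0^r\varrho$. Identity \eqref{G2} with $\xi=r$ gives $\int(2\ph+r\ph')\varrho\le8N$, that is,
\[
Zp(0)\le3\int\frac{N(r)\varrho(r)}r\,dr+8N\le\frac38Zp(0)+6Zp(L)+16Z .
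\]
Here we used $N(L)\le Lp(0)=Z/8$ and $N\le2Z$. It follows that $p(L)\ge Z/(100L)$ for large $Z$. Since $p(400L)\le Z/(200L)$, we have
\begin{equation}\label{mass}
\int_L^{400L}\varrho\ge Z/200 .
\end{equation}

Let $h(r)=\int_0^r\one_{[L,400L]}$ and $r_2=DL$. Put $\xi=h/\ph$ for $r\le r_2$, and let $\xi$ be constant beyond $r_2$. Then $\xi'\ge0$, and the Lipschitz constant of $A$ is at most $C_DL/Z$. By approximation, \eqref{G1} holds for this $\xi$. From \eqref{hole} with $s=\delta|x|$ we have
\[
\int X\le(\Lambda/\delta+\delta N)\,p(0)\qquad\text{for every }0<\delta<1 .
\]
Hence $\int X=o(Z^2/L)$ and $S_A=o(Z)$. Also $\int\xi'(T_\perp-\cE)\le C_DL=o(Z)$. So \eqref{G1} gives $\int(\xi\ph)'\varrho\le o(Z)$, that is,
\[
\int_L^{400L}\varrho\le\xi(r_2)\int_{r_2}^\infty\frac{z\varrho}{s^2}\,ds+o(Z)\le\frac{400Lr_2}{Y(r_2)}\cdot\frac{z(r_2)^2}{2r_2^2}+o(Z)\le\frac{200C_*Z}D+o(Z).
\]
For a large universal $D$ this contradicts \eqref{mass}. Therefore $R\lesssim L$.

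\emph{Step 3: Starting values.} By the Cauchy-Schwarz inequality, $\varrho(r)^2\le8q(r)\int_r^\infty T$. So \eqref{G} gives
\begin{equation}\label{rho}
\varrho\lesssim z\sqrt\ph\ \text{ on }[L,R],\qquad\varrho\lesssim z(R)\ \text{ on }[R,\infty).
\end{equation}
We have $Y(R)+Q\le21R$ and $-Q\le Y(R)=20R$. For $0<\delta<1$, \eqref{Y} gives $q(R+\delta)\lesssim R^2/\delta$. Hence $z(R)\lesssim\delta z(R)+R^2/\delta$, and so $z(R)\lesssim L^2$. By \eqref{crude} and \eqref{rho},
\begin{equation}\label{apriori}
z\lesssim L^2\ph^{1/2},\qquad\varrho\lesssim L^2\ph\qquad\text{on }[L,R].
\end{equation}

\emph{Step 4: The sharp growth.} The second inequality in \eqref{G} gives
\[
\frac d{d\ph}\big(J\ph^{-5/4}\big)\le\ph^{-9/4}\Big(10z+\frac{\varrho'}8\Big).
\]
We integrate from $20$ to $\ph(r)$. By \eqref{apriori}, the initial value and the first term contribute at most $CL^2$. In the second term we integrate by parts and drop the negative terms. Using \eqref{apriori} again,
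\begin{align*}
\int_r^R\ph^{-9/4}\frac z{s^2}\,\varrho'\,ds&\le CL^2+\int_r^R\varrho\,\ph^{-9/4}\Big(\frac\varrho{s^2}+\frac{2z}{s^3}\Big)ds\\
&\lesssim L^2+\int_r^R\ph^{-5/4}(-z')\,ds\lesssim L^2 .
\end{align*}
The last step is one more integration by parts. Thus $J\lesssim L^2\ph^{5/4}$, and hence $z\lesssim L^2\ph^{1/4}$. This means that $|\ph'|\lesssim\ph^{1/4}$ on $[L,R]$. Since $R\lesssim L$, we get $\ph(L)\lesssim L^{4/3}$. Finally $Z\lesssim L\ph(L)$ by \eqref{caps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:con}]
We have $Z=M^{7/3}L^{7/3}$. Choose $M$ so large that the conclusion of Lemma \ref{lm:CL} is false. Then choose $\Lambda$ larger than the bound in Lemma \ref{lm:count}. For large $Z$ the minimum in \eqref{t} must be attained at the second entry. Hence $\Tr\gamma=Z+L$.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
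We may assume that $N\ge Z$. By Lemma \ref{lm:core}, Theorem \ref{thm:me} applies with $Z_*=C(1+n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) follows from $n\le Z+Q$ and $\beta<1$.

For (b), let $u$ be a unit vector in the range of the projection $\gamma$, and let $w\in H^1$ be a unit vector orthogonal to that range. Replace $u$ by $u_\vartheta=u\cos\vartheta+w\sin\vartheta$. As in \cite{BLLS}, the part of the energy change that is quadratic in the change of $\gamma$ is nonpositive. Indeed, it is minus the Coulomb energy of $u\wedge u_\vartheta$. So the energy changes by at most
\[
\sin^2\vartheta\,\big(\langle w,Hw\rangle-\langle u,Hu\rangle\big).
\]
The essential spectrum of $H$ is $[0,\infty)$. A positive orbital energy would therefore make the Morse index infinite. Hence $\gamma$ is a stationary state.

If $\mu=0$, then $n=0$. If $\mu>0$, we may take $w$ with $Hw=-\mu w$. The second variation is then negative for all $u$ in the $n$-dimensional span of the orbitals with $e_i>-\mu$. Thus $n\le k$, and Theorem \ref{thm:main} applies.
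\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
Part (a) follows from Lemma \ref{lm:core} and Theorem \ref{thm:rad}.

For (b), take $\gamma$ from Theorem \ref{thm:con} and put $\tilde\gamma(x,y)=\Lambda^{-4}\gamma(x/\Lambda,y/\Lambda)$. Then $0\le\tilde\gamma\le1$. For the nuclear charge $\tilde Z=Z/\Lambda$, the dilation transforms $\Lambda^{-2}H_\gamma$ into $H_{\tilde\gamma}$. So $\tilde\gamma$ is a stationary state. Its excess charge is $L/\Lambda=M^{-1}\Lambda^{-4/7}\tilde Z^{3/7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ie}]
The bound on $\ph$ is \eqref{low}. Let $N\ge Z$ and $e_*>0$. By Lemma \ref{lm:low} it suffices to exclude the case where $\rho^{4/7}\le\ph$ everywhere.

In that case $Y\ge0$, so $Q=0$. Since $\ph\le Z/|x|$, we also have $Y''\le4\pi(Z/r)^{3/4}Y$. Together with $Y(0)=Z$, this implies that $Y$ is positive and does not decay exponentially. On the other hand, $\ph$ and $v$ tend to zero at infinity, the latter by \eqref{hole}. By \eqref{energy}, $\Delta\rho\ge e_*\rho$ for large $|x|$. Hence $\rho$ decays exponentially, and by \eqref{Y} so does $Y$. This is a contradiction.
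\end{proof}

\end{document}
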